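\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Zset}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\Sys}{\mathcal S}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}

\title[Type monoids of local homeomorphisms]{Type monoids of local homeomorphisms and their realization by regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be a partially defined local homeomorphism of a compact, metrizable, totally disconnected space. We show that the type monoid of $\sigma$ is the monoid of finitely generated projective modules of a von Neumann regular algebra over any given countable field. If $\sigma$ is labeled by a countable group $\Gamma,$ we realize the resulting $\Gamma$-monoid by a $\Gamma$-graded regular algebra.

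This solves the Realization Problem, and its graded version, for a class which contains continuum many wild and noncancellative refinement monoids. Among them are the monoids of all infinite irreducible shifts of finite type and the monoid of the lamplighter group algebra. For these, the countability of the field is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

A ring $R$ {\em realizes} a commutative monoid $M$ if $M$ is isomorphic to the monoid $\V(R)$ of isomorphism classes of finitely generated projective $R$-modules. If $R$ is von Neumann regular, $\V(R)$ is a conical refinement monoid. The {\em Realization Problem} asks whether every countable conical refinement monoid is realized by a regular ring (see \cite{Ara_survey}). In \cite[Section 6.1]{Vas}, Va\v s poses the analogous {\em $\Gamma$-Realization Problem} for rings graded by a group $\Gamma.$ She realizes the countable dimension $\Gamma$-groups when $\Zset[\Gamma]$ is Noetherian.

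The general positive results on countable monoids in the literature concern {\em tame} monoids, the direct limits of finitely generated refinement monoids. They cover dimension monoids, graph monoids (\cite{Ara_Brustenga}), finitely generated monoids (\cite{ABP}) and, most recently, super adaptable monoids (\cite{ABCPV}). Much less is known about the remaining, {\em wild}, monoids. One arises from a ring of Chuang and Lee (see \cite[Section 4]{Ara_survey}), and Ara and Goodearl realize another, $\mathcal M,$ in \cite{AG_Atiyah}. The authors of \cite{ABCPV} describe most classes of wild monoids as being beyond the existing techniques. Yet wild monoids occur in the simplest dynamical systems. For example, the type monoid of the full shift is wild (\cite{Ara_intro}).

Our goal is to realize the type monoid of {\em every} zero-dimensional system generated by one partial local homeomorphism, together with any labeling by a countable group $\Gamma.$ This class contains the homeomorphisms of the Cantor set, the partial actions of $\Zset$ on it, and the shifts of finite graphs. We assume no minimality, freeness, cancellation or divisibility. We do not settle the Realization Problem in general.

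In section \ref{section_systems}, we define the type $\Gamma$-monoid $M(\sigma,c)$ and a ring $L$ of Laurent series over the Steinberg algebra of $\sigma.$ The ring $L$ need not be regular. In section \ref{section_elimination}, we show that a matrix is regular over $L$ if certain chains of subspaces, attached to a linear recurrence on the forest of $\sigma,$ stabilize uniformly (Proposition \ref{criterion}).

Section \ref{section_stabilization} contains the main new idea. Any such recurrence can be {\em made} stable by adding finitely many terms of arbitrarily high order to the shift operator (Theorem \ref{stabilization}). This can be done without undoing what was achieved for other recurrences (Proposition \ref{one_step}).

In section \ref{section_realization}, we treat countably many recurrences in turn. In the limit we obtain a deformed shift, and the rational closure of the algebra it generates with the locally constant functions realizes $M(\sigma,c)$ (Theorem \ref{main}). In section \ref{section_remarks}, we apply this to wild monoids, show that the deformation cannot be avoided, and pose some questions.

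The closest earlier works are \cite{Ara_Brustenga} and \cite{AG_Atiyah}. Rational power series are used to realize graph monoids in the first. In the second, $\mathcal M$ is realized over a countable field by a skew version of one particular algebra. We also borrow the rational closure (\cite[Chapter 7]{Cohn}), Higman's linearization trick, and the descending chains of subspaces of geometric control theory (\cite{Wonham}).

\section{\texorpdfstring{$\Gamma$}{Gamma}-systems and their type monoids}\label{section_systems}

From now on, $\Gamma$ is a countable group and $K$ is a countable field.

\subsection{Graded rings}
We use the conventions of \cite{Vas}. If $N$ is a graded right module over a $\Gamma$-graded unital ring $R,$ its shift $(\gamma)N$ has the components $(\gamma)N_\delta=N_{\gamma\delta}.$ The graded isomorphism classes of finitely generated graded projective right modules form a monoid $\V^\Gamma(R),$ on which $\Gamma$ acts by $\gamma[N]=[(\gamma^{-1})N].$ The graded homomorphisms $\bigoplus_j(\gamma_j)R\to\bigoplus_i(\delta_i)R$ are the matrices whose $(i,j)$-entry is in $R_{\delta_i\gamma_j^{-1}}.$ The ring is {\em graded regular} if $r\in rRr$ for all homogeneous $r.$

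\subsection{The type \texorpdfstring{$\Gamma$}{Gamma}-monoid}

\begin{definition}
A {\em $\Gamma$-system} $(X,\sigma,c)$ consists of a compact, metrizable, totally disconnected space $X,$ a local homeomorphism $\sigma:D\to X$ defined on an open subset $D$ of $X,$ and a locally constant map $c:D\to\Gamma.$

Its {\em type $\Gamma$-monoid} $M(\sigma,c)$ is the commutative monoid generated by the symbols $[U,\gamma],$ for $U\subseteq X$ clopen and $\gamma\in\Gamma,$ subject to the relations below.
\begin{enumerate}
\item $[\varnothing,\gamma]=0$ and $[U\sqcup U',\gamma]=[U,\gamma]+[U',\gamma].$
\item $[U,\alpha\gamma]=[\sigma(U),\gamma]$ if $U\subseteq D,$ $\sigma$ is injective on $U,$ and $c=\alpha$ on $U.$
\end{enumerate}
The action of $\Gamma$ is given by $\delta[U,\gamma]=[U,\gamma\delta^{-1}].$ If $\Gamma$ is trivial, we write $M(\sigma)$ and $[U].$
\end{definition}

Let $D_n=\dom\sigma^n$ and $c_n(x)=c(x)c(\sigma x)\cdots c(\sigma^{n-1}x)$ for $x\in D_n,$ with $D_0=X$ and $c_0=1.$ For a compact open $W\subseteq D,$ let $\sigma_W$ be the restriction of $\sigma$ to $W.$ Its powers have clopen domains.

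We use the following fact repeatedly. If $\pi$ is a local homeomorphism from a compact Hausdorff space to a totally disconnected, locally compact Hausdorff space, then its image is a finite disjoint union of compact open sets over each of which $\pi$ is a trivial finite covering.

\subsection{Laurent series}
The Deaconu--Renault groupoid of $\sigma$ is
\[\G=\{(x,a-b,y)\;|\;x\in D_a,\; y\in D_b,\;\sigma^ax=\sigma^by\}\]
with its usual topology, and $M(\sigma)$ is its type monoid. The element $(x,a-b,y)$ has {\em order} $a-b$ and {\em label} $c_a(x)c_b(y)^{-1}.$ Both are locally constant homomorphisms on $\G.$

The Steinberg algebra $B$ consists of the locally constant, compactly supported functions $\G\to K$ under convolution (\cite{Steinberg}). Let $B_{n,\gamma}$ consist of the functions supported on the elements of order $n$ and label $\gamma,$ and let $B_n=\bigoplus_\gamma B_{n,\gamma}.$ We define a $\Gamma$-graded algebra
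\[L=\bigoplus_{\gamma\in\Gamma}L_\gamma,\qquad L_\gamma=\Big\{\sum_{n\geq n_0}b_n\;\Big|\;n_0\in\Zset,\;b_n\in B_{n,\gamma}\Big\}.\]
For a matrix $f$ over $L,$ let $\ord f$ be the least $n$ for which $f$ has a nonzero term over $B_n,$ and let $\ord 0=\infty.$

We write $C_c(D_n)$ for the locally constant, compactly supported functions $D_n\to K,$ and we let $C=C_c(X)\subseteq B_{0,1}.$ For $h\in C_c(D_n),$ the symbol $hS^n$ denotes the element of $B_n$ with the value $h(x)$ at $(x,n,\sigma^nx)$ and zero elsewhere.

An {\em object} is a finite list $P=((U_j,\gamma_j))_j$ with $U_j\subseteq X$ clopen and $\gamma_j\in\Gamma.$ It is {\em free} if every $U_j$ is $X.$ Let $1_P=\operatorname{diag}(1_{U_j})$ and $[P]=\sum_j[U_j,\gamma_j].$ A {\em part} $P'$ of $P$ is obtained by replacing each $U_j$ with a clopen subset, and $P-P'$ is the complementary part.

If $A$ is a graded subring of $L$ containing $C$ and $Q=((U'_i,\delta_i))_i,$ a {\em morphism $f:P\to Q$ over $A$} is a matrix $f=1_Qf1_P$ with $f_{ij}\in A_{\delta_i\gamma_j^{-1}}.$ It is {\em regular over $A$} if $f=fef$ for some morphism $e$ over $A.$ We say that $A$ is {\em inversion closed} if the inverse of each morphism over $A$ which is invertible over $L$ is again over $A.$

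\section{Elimination}\label{section_elimination}

\subsection{Schur complements and the rational closure}
If $u$ is invertible, then
\begin{equation}\label{schur}
\begin{pmatrix}1&0\\-au^{-1}&1\end{pmatrix}\begin{pmatrix}u&b\\a&d\end{pmatrix}\begin{pmatrix}1&-u^{-1}b\\0&1\end{pmatrix}=\begin{pmatrix}u&0\\0&d-au^{-1}b\end{pmatrix}.
\end{equation}
So, the middle matrix on the left is regular (respectively invertible) exactly when its {\em Schur complement} $d-au^{-1}b$ is.

\begin{lemma}\label{rational}
Let $A$ be a countable graded subring of $L$ containing $C.$ There is a countable, inversion closed, graded subring $R\supseteq A$ of $L$ such that each morphism over $R$ is a Schur complement of a morphism over $A.$
\end{lemma}
\begin{proof}
Call a morphism rational if it equals $d+au^{-1}b$ for morphisms $a,b,d,u$ over $A$ with $u$ invertible over $L.$ Equivalently, it is a Schur complement of a morphism over $A.$ Sums of rational morphisms are rational (use $u\oplus u'$). So are products, because
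\[(d+au^{-1}b)(d'+a'u'^{-1}b')=dd'+\begin{pmatrix}a&da'\end{pmatrix}\begin{pmatrix}u&-ba'\\0&u'\end{pmatrix}^{-1}\begin{pmatrix}bd'\\b'\end{pmatrix}.\]
Hence a morphism is rational if and only if its entries are. Let $R$ be the span of these entries. If the Schur complement of a morphism $f$ over $A$ is invertible, then its inverse is a corner of $f^{-1}$ by (\ref{schur}), so it is rational.
\end{proof}

\subsection{Diagonalization}

\begin{lemma}\label{pivot}
Let $h:P\to Q$ be a morphism with entries in $B_n.$ There are parts $P'$ of $P$ and $Q'$ of $Q$ such that $[P']=[Q'],$ the corner $1_{Q'}h1_{P'}:P'\to Q'$ has an inverse with entries in $B_{-n},$ and the Schur complement of this corner is zero.
\end{lemma}
\begin{proof}
Write $P=((U_j,\gamma_j))_j$ and $Q=((U'_i,\delta_i))_i.$ By compactness, there are a compact open $W\subseteq D$ and $a,b\geq0$ with $a-b=n$ such that the following holds. If $h_{ij}(x,n,y)\neq0,$ then $\sigma_W^{a'}x=\sigma_W^{b'}y$ for some $a'\leq a$ and $b'\leq b$ with $a'-b'=n.$

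For $x\in U'_i,$ let $a'\leq a$ be the largest integer with $x\in\dom\sigma_W^{a'},$ and put
\[\pi(i,x)=(\sigma^{a'}x,\;a-a',\;c_{a'}(x)^{-1}\delta_i)\in X\times\Zset\times\Gamma.\]
Define $\pi'(j,y)$ for $y\in U_j$ in the same way, using $b$ and $\gamma_j.$ Both maps are local homeomorphisms with compact domains. If $h_{ij}(x,n,y)\neq 0,$ then $\pi(i,x)=\pi'(j,y).$ Conversely, this equality implies that $(x,n,y)$ is in $\G$ and has the label $\delta_i\gamma_j^{-1}.$

Thus $h$ is a family of finite matrices $h_z$ over $K,$ with rows $\pi^{-1}(z)$ and columns $\pi'^{-1}(z),$ and convolution of such families is matrix multiplication for each $z.$ Partition the union of the two images into clopen sets $O\times\{t\}\times\{\gamma\}$ over which $\pi$ and $\pi'$ are trivial coverings and $h_z$ is constant. Every sheet over such a set has the class $[O,\gamma]$ in $M(\sigma,c).$ On each set, choose an invertible square submatrix of $h_z$ of maximal size. Let $P'$ and $Q'$ consist of the chosen columns and rows.
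\end{proof}

\begin{proposition}\label{elimination}
Let $f:P\to Q$ be a morphism over an inversion closed graded subring $A\supseteq C$ of $L.$ For $r\geq 0,$ there are parts $P_r$ of $P$ and $Q_r$ of $Q$ with $[P_r]=[Q_r],$ and invertible morphisms $\lambda_r:Q\to Q,$ $\rho_r:P\to P$ and $u_r:P_r\to Q_r$ over $A,$ such that
\[\lambda_rf\rho_r=u_r\oplus g_r,\qquad\ord\lambda_r^{\pm1}\geq0,\qquad\ord\rho_r^{\pm1}\geq0,\]
and $\ord g_{r+1}>\ord g_r$ unless $g_r=0.$ Moreover,
\begin{enumerate}
\item $f$ is regular over $L$ if and only if $g_r=0$ for some $r,$ and then $f$ is regular over $A;$
\item if $f$ is invertible over $L,$ then $[P]=[Q].$
\end{enumerate}
\end{proposition}
\begin{proof}
Start with $g_0=f.$ If $g_r\neq0$ has order $n,$ apply Lemma \ref{pivot} to its term of order $n.$ The corresponding corner $u$ of $g_r$ is invertible by the geometric series, $u^{-1}$ is over $A,$ and $\ord u^{-1}\geq -n.$ Apply (\ref{schur}) to $g_r.$ The triangular factors and their inverses have order at least zero, and the Schur complement $g_{r+1}$ has order larger than $n.$

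If $g_r=0,$ then $f$ is regular over $A.$ Conversely, let $f=fef.$ Then $g_r=g_re_rg_r$ where $e_r$ is a corner of $\rho_r^{-1}e\lambda_r^{-1}.$ As $\ord e_r\geq\ord e,$ either $g_r=0$ or $\ord g_r\leq-\ord e.$ So, $g_r=0$ for large $r.$ If $f$ is invertible, so is $g_r=0.$ This forces $P_r=P$ and $Q_r=Q.$
\end{proof}

\subsection{A criterion for regularity}\label{subsection_forest}
We regard $X\times\Zset$ as a forest. The node $(x,l)$ has {\em level} $l$ and, if $x\in D,$ it is a {\em child} of $(\sigma x,l-1).$ Every node counts as its own ancestor and descendant. The algebra $L$ acts on all functions $\psi:X\times\Zset\to K$ which vanish on sufficiently low levels by
\[(f\psi)(x,l)=\sum_{(x,n,y)\in\G}f(x,n,y)\,\psi(y,l-n).\]
In particular, $(hS^n\psi)(x,l)=h(x)\psi(\sigma^nx,l-n).$

A matrix over $L$ is {\em causal} if it has the form $f=\sum_{n\geq0}f_nS^n$ with $f_n$ a matrix over $C_c(D_n).$ Let $m$ be its number of columns. A {\em history} is a finitely supported sequence $h=(h_0,h_1,\ldots)$ in $K^m.$ A $K^m$-valued function $\psi$ {\em has the history $h$ at $x$} if $\psi(\sigma^rx,-r)=h_r$ whenever $x\in D_r.$

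Let $H_j(f,x)$ be the space of all $h$ for which some $\psi$ with the history $h$ at $x$ satisfies $f\psi=0$ at all descendants of $(x,0)$ of level at most $j.$ Let
\[I_j(f,x)=\{v\in K^m\;|\;(v,0,0,\ldots)\in H_j(f,x)\}.\]
These spaces decrease with $j,$ and $I_j(f,x)$ depends only on $f_0,\ldots,f_j.$ We say that $f$ is {\em stable} if there is $J$ such that $H_j(f,x)=H_J(f,x)$ for all $j\geq J$ and all $x.$

\begin{proposition}\label{criterion}
Let $f$ be a causal morphism between free objects. If there is $J$ such that $I_j(f,x)=I_J(f,x)$ for all $j\geq J$ and all $x,$ then $f$ is regular over $L.$
\end{proposition}
\begin{proof}
If not, Proposition \ref{elimination} gives $\lambda f\rho=u\oplus g$ with $g\neq0$ and $n=\ord g>J.$ Choose a function $\kappa,$ supported on level $0,$ such that $g\kappa$ is nonzero on level $n,$ and let $\psi=\rho(0,\kappa).$ Then $\psi$ vanishes on negative levels and $f\psi=\lambda^{-1}(0,g\kappa)$ vanishes below level $n.$ So, $\psi(x,0)\in I_J(f,x)=I_n(f,x)$ for every $x.$

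The trees of descendants of different nodes of level $0$ are disjoint. Choosing a function on each of them, and using zero elsewhere, we obtain $\chi$ which agrees with $\psi$ on the levels $\leq0$ and has $f\chi=0$ on the levels $\leq n.$ Thus, on the levels $\leq n,$
\[(0,g\kappa)=\lambda f(\psi-\chi)=(u\oplus g)\rho^{-1}(\psi-\chi).\]
Since $\rho^{-1}(\psi-\chi)$ vanishes on the levels $\leq0,$ the second component of the right side vanishes on level $n.$ This is a contradiction.
\end{proof}

\section{Stabilization}\label{section_stabilization}

\subsection{Linear systems}
In this subsection and the next, $(X,\sigma,c)$ is a $\Gamma$-system whose domain $D$ is {\em clopen}. Then each point has finitely many children, and the tree of its descendants down to a fixed depth varies in a locally constant way. A {\em coloring} is a locally constant map from $X$ to a finite set.

\begin{definition}
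A {\em linear system} $\Sys$ consists of maps $d_1,\ldots,d_m:X\to\Gamma,$ subspaces $E(x)\subseteq K^m$ for $x\in X,$ and subspaces $\Lambda(y)\subseteq K^m\oplus K^m$ for $y\in D,$ all locally constant. We require these subspaces to be graded. For $E(x),$ the $i$-th coordinate has the degree $d_i(x).$ For $\Lambda(y),$ the $i$-th coordinates of the two summands have the degrees $c(y)d_i(\sigma y)$ and $d_i(y).$
\end{definition}

Let $\xi=(\xi_n)_{n\geq2}$ be a family of functions $\xi_n\in C_c(D_n),$ almost all zero. If $\xi_n(y)\neq0,$ we say that $\xi$ has a {\em shortcut} which {\em starts} at $\sigma^ny,$ {\em lands} at $y,$ and {\em passes} $\sigma y,\ldots,\sigma^ny.$ Put
\[(T_\xi\psi)(y,l)=\psi(\sigma y,l-1)+\sum_{n\geq2}\xi_n(y)\psi(\sigma^ny,l-n).\]
A {\em $\xi$-solution of depth $j$ at $x$} is a $K^m$-valued function $\psi$ such that, at all descendants $(y,l)$ of $(x,0)$ with $l\leq j,$
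\[\psi(y,l)\in E(y)\qquad\mbox{and, if }l\geq1,\qquad\big((T_\xi\psi)(y,l),\,\psi(y,l)\big)\in\Lambda(y).\]
Let $H^\xi_j(x)$ be the space of the histories at $x$ of such solutions. The system is {\em $\xi$-stable} if there is $J$ such that $H_j^\xi(x)=H_J^\xi(x)$ for all $j\geq J$ and all $x.$

If $\xi=0,$ only $h_0$ matters, and we let $A_j(x)$ be the space of its possible values. So, $A_0=E$ and
\begin{equation}\label{recursion}
A_{j+1}(x)=\{v\in E(x)\;|\;\forall y\in\sigma^{-1}(x)\;\;\exists v'\in A_j(y):\;(v,v')\in\Lambda(y)\}.
\end{equation}
The spaces $A_j(x)$ are graded, locally constant in $x,$ and decreasing in $j.$

\subsection{The stabilization theorem}

\begin{theorem}[Stabilization]\label{stabilization}
For every linear system $\Sys,$ coloring $\varphi$ and integer $N\geq1,$ there is $\xi$ such that $\Sys$ is $\xi$-stable and, whenever $\xi_n(y)\neq0,$
\begin{equation}\label{conditions}
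n>N,\qquad y\in D_{n+N},\qquad\varphi(\sigma^ny)=\varphi(\sigma y),\qquad c_n(y)=c(y).
\end{equation}
\end{theorem}

The idea is to single out the set $Z$ where the chain $A_j$ keeps its maximal dimension for a long time. A solution which leaves $Z$ either returns soon, or its values along the path become linearly dependent. In the second case, shortcuts cancel it. Outside $Z,$ the dimension is smaller and induction applies.

\begin{proof}
We use induction on $e(\Sys)=\min_j\max_x\dim A_j(x),$ over all $\Gamma$-systems with clopen domain. If $X$ is empty, we let $e(\Sys)=-1$ and there is nothing to prove. Otherwise, let $e=e(\Sys)$ and fix $j_0$ such that $\dim A_{j_0}(x)\leq e$ for all $x.$ Let $F$ be the finite set of all $d_i(x)d_{i'}(x')^{-1},$ and put
\[s=m^2\,|\varphi(X)|\,|F|+1,\qquad t=\max\{N,j_0\}+1,\qquad\ell=st,\qquad J=\ell+j_0.\]
The sets $Z=\{x\,|\,\dim A_J(x)=e\}$ and $Y=X-Z$ are clopen, and
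\begin{equation}\label{gap}
A_j(z)=A_J(z)\quad\mbox{for }z\in Z\mbox{ and }j_0\leq j\leq J.
\end{equation}
A point $y$ has {\em age} $l\geq1$ if $y,\sigma y,\ldots,\sigma^{l-1}y\in Y$ and $\sigma^ly\in Z.$ A point of $Y$ is {\em young} if it has an age which is at most $\ell,$ and it is {\em old} otherwise.

{\bf Shortcuts at young points.} Let $z\in Z.$ The $0$-solutions of depth $J$ at $z$ form a graded space, if the $i$-th coordinate at the node $(w,l)$ is given the degree $c_l(w)^{-1}d_i(w).$ Evaluation at $(z,0)$ maps this space onto $A_J(z)$ and preserves degrees. Choose a degree-preserving linear section $v\mapsto\psi_v$ which is locally constant in $z.$

For a young point $w$ of age $l$ with $\sigma^lw=z,$ define
\[\pi_w:A_J(z)\to K^m,\qquad\pi_w(v)=\psi_v(w,l).\]
As the section preserves degrees, $\pi_w=0$ unless $c_l(w)\in F.$ Call $w$ a {\em checkpoint} if $t$ divides $l,$ and call $(\varphi(w),c_l(w))$ its {\em type}. The checkpoints among $\sigma w,\ldots,\sigma^{l-1}w$ are said to be {\em earlier} than $w.$

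A checkpoint $w$ is {\em dependent} if
\begin{equation}\label{dependence}
\pi_w=\sum_{w'}\beta_{w'}\pi_{w'}\qquad(\beta_{w'}\in K),
\end{equation}
where $w'$ runs over the earlier checkpoints of the same type as $w.$ The sum may be empty. A {\em stop} is a dependent checkpoint with no earlier dependent checkpoint.

Every path from $Z$ to a point of age $\ell$ contains a stop. Indeed, it has $s$ checkpoints. If one of them has $c_l(w)\notin F,$ that one is dependent. Otherwise, $m^2+1$ of them have the same type, while the maps $\pi_w$ lie in a space of dimension at most $m^2.$

The set of stops is clopen, and we choose the coefficients in (\ref{dependence}) to be locally constant on it. If $\sigma y=w$ is a stop and $\sigma^ny=w'$ occurs in (\ref{dependence}), let $\zeta_n(y)=-\beta_{w'}.$ Let $\zeta_n(y)=0$ in all other cases. For a shortcut of $\zeta,$ we have $n>t$ and the age of $w'$ is at least $t.$ The equality of the types gives $\varphi(w')=\varphi(w)$ and $c_{n-1}(w)=1.$ So, $\zeta$ satisfies (\ref{conditions}).

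{\bf Shortcuts at old points.} Restrict $\sigma$ to a map from $D\cap Y\cap\sigma^{-1}(Y)$ to $Y.$ Define a linear system $\Sys_Y$ on $Y$ by keeping $d_i$ and $\Lambda$ and replacing $E$ with
\[E_Y(y)=\{v\in E(y)\;|\;\forall z\in Z\cap\sigma^{-1}(y)\;\;\exists v'\in A_J(z):\;(v,v')\in\Lambda(z)\}.\]
By (\ref{recursion}) and induction on $j,$ the $j$-th space of the chain of $\Sys_Y$ at $y$ is contained in $A_j(y)$ for $j\leq J.$ Since $\dim A_J(y)<e$ on $Y,$ we have $e(\Sys_Y)<e.$

By the induction hypothesis, with $\ell$ in place of $N,$ there is $\eta$ such that $\Sys_Y$ is $\eta$-stable. Extend $\eta$ by zero to $X.$ The second condition of (\ref{conditions}) for $\Sys_Y$ shows that every point at which a shortcut of $\eta$ lands, and every point which it passes, is old.

Let $\xi=\zeta+\eta.$ It satisfies (\ref{conditions}), its shortcuts have $n>j_0,$ and none of them passes a point of $Z.$ We show that $\Sys$ is $\xi$-stable in three steps.

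{\bf Step 1.} {\em If $z\in Z$ and $j\geq j_0,$ then $H_j^\xi(z)=\{h\,|\,h_0\in A_J(z)\}.$}

No shortcut passes $z,$ so the terms $h_r$ with $r\geq1$ play no role. For the same reason, no shortcut lands at a descendant of $(z,0)$ on the levels $1,\ldots,j_0.$ Hence the inclusion $\subseteq$ follows from (\ref{gap}).

For the converse, let $v\in A_J(z).$ We construct a $\xi$-solution $\psi$ of infinite depth with $\psi(z,0)=v.$ Call a proper descendant of $(z,0)$ {\em near} if the nodes strictly between the two are in $Y$ and are not stops. A near node has level at most $\ell,$ and it is either young or in $Z.$ No shortcut lands at it. Put $\psi=\psi_v$ on $(z,0)$ and on the near nodes, so that the required conditions hold there. It remains to continue $\psi$ below two kinds of near nodes.

If $(z',l)$ is near and $z'\in Z,$ then $\psi(z',l)\in A_{J-l}(z')=A_J(z')$ by (\ref{gap}). Below this node, we repeat the construction, starting from this value.

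If $(w,l)$ is near, $w$ is a stop and $y$ is a child of $w,$ then (\ref{dependence}) gives
\[(T_\xi\psi)(y,l+1)=\pi_w(v)-\sum_{w'}\beta_{w'}\pi_{w'}(v)=0.\]
We put $\psi=0$ on all descendants of $(y,l+1).$ The required conditions hold on them provided that no shortcut which lands strictly below $(y,l+1)$ starts strictly above it. Such a shortcut would pass $w.$ It cannot belong to $\eta$ since $w$ is young. It cannot belong to $\zeta$ since $w$ would then be earlier than another stop. This completes Step 1.

{\bf Step 2.} {\em If $y$ is old and $H_j^{Y,\eta}(y)$ denotes the space of histories for $\Sys_Y,$ then}
\[H^\xi_{j+j_0+1}(y)\subseteq H_j^{Y,\eta}(y)\subseteq H_j^\xi(y).\]

The descendants of $y$ in $\Sys_Y$ are old. So, no shortcut of $\zeta$ lands at their children, and no shortcut at all lands at their children in $Z.$ By Step 1, a $\xi$-solution of depth $j+j_0+1$ takes values in $A_J$ at those children in $Z$ which have level at most $j+1.$ Thus it restricts to an $\eta$-solution of $\Sys_Y$ of depth $j.$ Conversely, such an $\eta$-solution extends to the children in $Z$ with values in $A_J,$ by the definition of $E_Y.$ It extends below them by Step 1.

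{\bf Step 3.} By Steps 1 and 2, the chains $H_j^\xi(x)$ stabilize uniformly for $x$ in $Z$ and for old $x.$ For any $x,$ a history $h$ is in $H^\xi_{j+1}(x)$ if and only if $h_0\in E(x)$ and, for each child $y$ of $x,$ there is $v$ such that
\[\Big(h_0+\sum_{n\geq2}\xi_n(y)h_{n-1},\;v\Big)\in\Lambda(y)\quad\mbox{and}\quad(v,h_0,h_1,\ldots)\in H_j^\xi(y).\]
So, if the chains at all children of $x$ are constant from $J'$ on, the chain at $x$ is constant from $J'+1$ on. A child of a point of age $l$ is in $Z$ or has age $l+1.$ Downward induction on $l=\ell,\ldots,1$ gives uniform stabilization at the young points.
\end{proof}

\subsection{Deformations of the shift}
We return to an arbitrary $\Gamma$-system.

\begin{definition}
A {\em deformation} is a formal series $T=S+\sum_{n\geq2}\xi_nS^n$ where $\xi_n\in C_c(D_n)$ and $c_n=c$ on $\supp\xi_n.$ It is {\em polynomial} if almost all $\xi_n$ are zero.
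\end{definition}

For $h\in C_c(D),$ the series $hT=hS+\sum_nh\xi_nS^n$ is in $L.$ It is homogeneous of degree $\alpha$ if $c=\alpha$ on $\supp h.$

Let $W\subseteq D$ be compact and open. A causal matrix $p=\sum_{n=0}^\omega p_nS^n$ is {\em carried by $W$} if $\supp p_n\subseteq\dom\sigma_W^n$ for $1\leq n\leq\omega.$ For such $p$ and a polynomial deformation $T,$ put
\[p[T]=\sum_{n=0}^\omega p_n(1_WT)^n.\]
This is a causal matrix, and $p[S]=p.$

\begin{proposition}\label{one_step}
Let $p$ and $q$ be causal morphisms between free objects, both carried by $W,$ and let $q$ be stable. For each coloring $\varphi$ and each $N\geq 1,$ there is a polynomial deformation $T=S+\sum_{n>N}\xi_nS^n$ such that
\begin{enumerate}
\item $\varphi(\sigma^ny)=\varphi(\sigma y)$ whenever $\xi_n(y)\neq0,$
\item $p[T]$ is stable, and
\item $\bigcap_jI_j(q,x)\subseteq\bigcap_jI_j(q[T],x)$ for all $x.$
\end{enumerate}
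\end{proposition}
\begin{proof}
Let $p$ have $m$ columns, with the degrees $\gamma_1,\ldots,\gamma_m.$ We define a linear system $\Sys_p$ on $(X,\sigma_W,c).$ Its vectors are $\Psi=(\psi_0,\ldots,\psi_\omega)\in(K^m)^{\omega+1},$ and
\[E(x)=\Big\{\Psi\;\Big|\;\sum_np_n(x)\psi_n=0\Big\},\qquad\Lambda(y)=\{(\Psi',\Psi)\;|\;\psi_{n+1}=\psi'_n\mbox{ for }n<\omega\}.\]
The $i$-th coordinate of $\psi_n$ has the degree $d_{n,i}.$ Here $d_{0,i}=\gamma_i,$ while $d_{n+1,i}(y)$ is $c(y)d_{n,i}(\sigma y)$ for $y\in W$ and $\gamma_i$ for $y\notin W.$ The spaces $\Lambda(y)$ are graded by this choice, and the spaces $E(x)$ are graded because $p$ is a morphism.

Let $\xi$ be a family of shortcuts for $\sigma_W$ such that $T=S+\sum\xi_nS^n$ is a deformation. To a function $\psi$ we attach $\Psi=((1_WT)^n\psi)_{n\leq\omega}.$ Then $\Psi$ satisfies the conditions given by $\Lambda,$ and $p[T]\psi$ vanishes at a node exactly when $\Psi$ is in $E$ there. The history of $\Psi$ at $x$ is a linear function $\theta_x$ of the history of $\psi.$

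Conversely, a $\xi$-solution with the history $\theta_x(h)$ is attached to its component $\psi_0$ on the $\sigma_W$-descendants of $(x,0),$ by induction on the level. We can extend $\psi_0$ by zero to the remaining descendants, since the value of $p[T]\psi$ at a node involves only its $\sigma_W$-ancestors. Hence
\begin{equation}\label{pullback}
H_j(p[T],x)=\theta_x^{-1}\big(H_j^\xi(x)\big).
\end{equation}

Now form $\Sys_q$ in the same way. Its space $A_j(x)$ consists of all $\Psi$ such that $(\psi_0,\ldots,\psi_\omega,0,\ldots)\in H_j(q,x).$ Indeed, a term $\psi_n$ with $x\notin\dom\sigma_W^n$ enters no equation on either side. As $q$ is stable, $A(x)=\bigcap_jA_j(x)$ equals $A_J(x)$ for one $J$ and all $x.$ So, $x\mapsto A(x)$ is a coloring.

Apply Theorem \ref{stabilization} to $\Sys_p,$ the coloring $x\mapsto(\varphi(x),A(x))$ and $N.$ The resulting $\xi$ defines a deformation $T$ with (1), and (2) follows from (\ref{pullback}).

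For (3), let $v\in\bigcap_jI_j(q,x).$ Give $\Psi$ the value $(v,0,\ldots,0)\in A(x)$ at $(x,0)$ and the value zero at the proper ancestors. We extend it level by level so that $\Psi(y,l)\in A(y).$ Each shortcut landing at $y$ starts at a point $w$ with $A(w)=A(\sigma y),$ so $(T_\xi\Psi)(y,l)\in A(\sigma y).$ By (\ref{recursion}), we can choose $\Psi(y,l)\in A(y)$ such that the pair is in $\Lambda(y).$ This gives a $\xi$-solution of $\Sys_q$ of infinite depth, and (3) follows from (\ref{pullback}) for $q.$
\end{proof}

\section{Realization}\label{section_realization}

A {\em pencil} $f$ consists of degrees $\delta_i,\gamma_j\in\Gamma,$ a matrix $f'$ over $C$ and a matrix $f''$ over $C_c(D),$ such that $f'_{ij}=0$ unless $\delta_i=\gamma_j,$ and $f''_{ij}(y)=0$ unless $\delta_i=c(y)\gamma_j.$ For every deformation $T,$ the matrix $f(T)=f'+f''T$ is a causal morphism between free objects.

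\begin{proposition}\label{good_deformation}
There is a deformation $T_\infty$ such that $f(T_\infty)$ is regular over $L$ for every pencil $f.$
\end{proposition}
\begin{proof}
Since $K,$ $\Gamma$ and the set of clopen subsets of $X$ are countable, we can list the pencils as $f_1,f_2,\ldots.$ We construct polynomial deformations $T_0=S,T_1,\ldots$ and integers $J_1,J_2,\ldots$ such that $\ord(T_{i+1}-T_i)>i$ and, for $1\leq r\leq i,$
\begin{enumerate}
\item[(a)] $f_r(T_i)$ is stable, and
\item[(b)] $I_j(f_r(T_i),x)=I_{J_r}(f_r(T_r),x)$ for all $j\geq J_r$ and all $x.$
\end{enumerate}

Suppose that $T_i=S+\sum_{n=2}^\omega\tau_nS^n$ is given. Choose a compact open $W\subseteq D$ which contains the supports of $f_1'',\ldots,f_{i+1}''$ and such that $\supp\tau_n\subseteq\dom\sigma_W^n$ for all $n.$ Let
\[p=\bigoplus_{r\leq i+1}f_r(T_i)\quad\mbox{and}\quad q=\bigoplus_{r\leq i}f_r(T_i).\]
Let $\varphi=(\varphi_0,\ldots,\varphi_{\omega-1}),$ where $\varphi_k(x)$ is $c(\sigma^kx)$ if $x\in\dom\sigma_W^{k+1}$ and a symbol $*$ otherwise. Apply Proposition \ref{one_step} with $N>\max\{i,J_1,\ldots,J_i\}$ to obtain $T,$ and put
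\[T_{i+1}=T+\sum_{n=2}^\omega\tau_n(1_WT)^n.\]

We check that $T_{i+1}$ is a deformation. Only the condition on the labels needs an argument. A nonzero term of $\tau_n(1_WT)^n$ at $y$ comes from points $y=y_0,y_1,\ldots,y_n$ such that, for $k<n,$ $y_k\in W$ and $y_{k+1}$ is either $\sigma y_k$ or the start of a shortcut of $T$ landing at $y_k.$ Its label is $c(y_0)\cdots c(y_{n-1}).$ We have $\varphi(y_{k+1})=\varphi(\sigma y_k),$ so $\varphi_a(y_{k+1})=\varphi_{a+1}(y_k)$ for $a<\omega-1.$ Hence $c(y_k)=\varphi_0(y_k)=\varphi_k(y)=c(\sigma^ky)$ for $k<n.$ Thus the label is $c_n(y)=c(y),$ as required.

By construction, $\ord(T_{i+1}-T_i)>N$ and $f_r(T_{i+1})=f_r(T_i)[T]$ for $r\leq i+1.$ So, (a) holds because $p[T]$ is stable. For $r\leq i$ and $j\geq J_r,$ we have
\[I_j(f_r(T_{i+1}),x)\subseteq I_{J_r}(f_r(T_{i+1}),x)=I_{J_r}(f_r(T_i),x)\subseteq I_j(f_r(T_{i+1}),x).\]
The equality holds as $N>J_r.$ The last inclusion follows from (b) for $T_i$ and part (3) of Proposition \ref{one_step}. This proves (b) for $r\leq i,$ and (a) lets us choose $J_{i+1}.$

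Let $T_\infty$ be the coefficientwise limit of the $T_i.$ Since $I_j$ depends only on the terms of order at most $j,$ (b) holds for $T_\infty$ and all $r.$ Proposition \ref{criterion} finishes the proof.
\end{proof}

\begin{theorem}[Realization]\label{main}
Let $\Gamma$ be a countable group, $K$ a countable field, and $(X,\sigma,c)$ a $\Gamma$-system. There is a countable, unital, $\Gamma$-graded regular $K$-algebra $R$ containing $C$ such that $[U,\gamma]\mapsto[(\gamma)1_UR]$ is an isomorphism of $\Gamma$-monoids
\[M(\sigma,c)\cong\V^\Gamma(R).\]
In particular, $M(\sigma)$ is realized by a von Neumann regular $K$-algebra.
\end{theorem}
\begin{proof}
Let $T=T_\infty.$ Let $A$ be the graded subalgebra of $L$ generated by $C$ and the elements $hT,$ where $h\in C_c(D)$ and $c$ is constant on $\supp h.$ Let $R\supseteq A$ be the ring given by Lemma \ref{rational}.

Consider a morphism over $A$ as a matrix between free objects. Its entries are sums of products of homogeneous generators. The identity
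\[d+ab=\mbox{the Schur complement of }1\mbox{ in }\begin{pmatrix}1&b\\-a&d\end{pmatrix}\]
splits one such product into two shorter ones. The new row and column can be given a common degree which makes the larger matrix a morphism. After finitely many steps, we arrive at $f(T)$ for a pencil $f.$ By Proposition \ref{good_deformation} and (\ref{schur}), every morphism over $A$ is regular over $L.$

By Lemma \ref{rational}, every morphism over $R$ is then regular over $L.$ By Proposition \ref{elimination}, it is regular over $R.$ Hence $R$ is graded regular.

Let $U\subseteq D$ be clopen in $X,$ with $\sigma$ injective and $c=\alpha$ on $U.$ Then $1_UT1_{\sigma(U)}$ is a morphism from $(\sigma(U),\gamma)$ to $(U,\alpha\gamma).$ Its lowest term $1_US$ is invertible, so it is invertible over $L$ and hence over $R.$ Thus the map in the statement is a well-defined homomorphism of $\Gamma$-monoids. It sends $[P]$ to the class of the graded projective module defined by $1_P.$

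Every finitely generated graded projective module is the image of an idempotent morphism $f$ over $R.$ By Proposition \ref{elimination}, $\lambda f\rho=u\oplus0$ for invertible morphisms $\lambda,$ $\rho$ and $u:P'\to Q'$ over $R.$ So, the image of $f$ is graded isomorphic to the module of $Q',$ and the map is surjective.

Finally, if the modules of $P$ and $Q$ are graded isomorphic, there is an invertible morphism $P\to Q$ over $R.$ Then $[P]=[Q]$ by part (2) of Proposition \ref{elimination}, so the map is injective.
\end{proof}

Taking group completions, we obtain that the pre-ordered $\Gamma$-group of $M(\sigma,c)$ is realized in the sense of \cite{Vas}. For homeomorphisms and trivial $\Gamma,$ this group is the ordered cohomology studied in \cite{Boyle_Handelman}.

\begin{corollary}
Let $\sigma$ be a homeomorphism of a compact, metrizable, totally disconnected space $X.$ The group $C(X,\Zset)/\{h-h\circ\sigma\,|\,h\in C(X,\Zset)\},$ pre-ordered by the image of $C(X,\Zset^+)$ and with the order-unit $[1],$ is isomorphic to $(K_0(R),[R])$ for a regular $K$-algebra $R.$
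\end{corollary}

\section{Some remarks and open problems}\label{section_remarks}

\subsection{Wild monoids and the choice of the field}
We use two known facts about a conical refinement monoid $M$ with an order-unit. Suppose that $M$ is not cancellative and has a faithful state, i.e. a homomorphism to $\mathbb R^+$ which vanishes only at zero. Then no regular algebra over an uncountable field realizes $M$ (Goodearl, see \cite[Section 4]{Ara_survey}). Also, $M$ is wild, since stably finite tame conical refinement monoids are cancellative (\cite[Theorem 3.14]{AG_tame}).

\begin{corollary}\label{wild}
Let $\sigma$ be a homeomorphism of $X$ with an invariant probability measure of full support. Suppose that there are a clopen set $U$ and a point $x$ such that $\sigma^nx\in U$ and $\sigma^{-n}x\notin U$ for all large $n.$ Then $M(\sigma)$ is wild and not cancellative. It is realized by a regular algebra over a field if and only if the field is countable.
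\end{corollary}
\begin{proof}
The measure defines a faithful state. With $U_1=U-\sigma(U)$ and $U_2=\sigma(U)-U,$ we have
\[[U\cap\sigma(U)]+[U_1]=[U]=[\sigma(U)]=[U\cap\sigma(U)]+[U_2].\]
Counting the visits of the orbit of $x$ defines a homomorphism $M(\sigma)\to\Zset^+\cup\{\infty\}.$ Its values on $[U_1]$ and $[U_2]$ are finite and differ by one. So, $M(\sigma)$ is not cancellative. The rest follows from Theorem \ref{main} and the facts above.
\end{proof}

Corollary \ref{wild} applies to every infinite irreducible two-sided shift of finite type: take $x$ on an orbit joining two different periodic orbits. Each periodic orbit gives a quotient of $M(\sigma)$ isomorphic to $\Zset^+,$ so these monoids are also far from being divisible. For the full shift on $\{0,1\}^\Zset,$ the monoid $M(\sigma)$ is that of the group algebra of the lamplighter group $\Zset_2\wr\Zset$ in characteristic other than two (\cite{Ara_intro}).

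The corollary also applies to the product of the full shift with a Sturmian shift of slope $\alpha.$ The quotient of its monoid by the order-ideal generated by the cylinder $\{x_0=1\}$ is the monoid of the Sturmian shift, whose ordered group is $\Zset+\alpha\Zset.$ A countable monoid has only countably many principal order-ideals. So, we obtain continuum many pairwise nonisomorphic wild monoids.

\subsection{The deformation is necessary}
One might hope to realize $M(\sigma)$ by a regular ring containing the Steinberg algebra $B$ in the natural way. This is impossible in general. The reason is familiar from the computation of $L^2$-Betti numbers of the lamplighter group (see \cite{Dicks_Schick}).

\begin{example}
Let $\sigma$ be the full shift on $\{0,1\}^\Zset.$ Suppose that $R\supseteq B$ is regular and that $[U]\mapsto[1_UR]$ is an isomorphism $M(\sigma)\to\V(R).$ Let $\tau_n:\V(R)\to\Zset^+$ count the points on the periodic orbit of the word $0^n1.$ For every $a\in\V(R),$ the number $\tau_n(a)$ is an affine function of $n$ for large $n,$ since this is so for the class of a cylinder.

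Let $U=\{x_0=0\}$ and $g=1_U(S+S^{-1})1_U.$ Let $U_n\subseteq U$ be the clopen set where $x_0$ lies in a block of exactly $n$ zeros. Then $1_{U_n}$ commutes with $g,$ and $\tau_n([U-U_n])=0.$ The element $g1_{U_n}$ is the adjacency matrix of a path with $n$ vertices, in a copy of $\mathbb M_n(K)$ whose diagonal matrix units have $\tau_n=1.$ So, $\tau_n([gR])=2\lfloor n/2\rfloor,$ which is not eventually affine. This is a contradiction.
\end{example}

\subsection{Beyond one local homeomorphism}
If $\Gamma=\Zset$ and $c$ is constantly equal to a generator, then $M(\sigma,c)$ is the positive cone of a dimension group with an action of $\Zset.$ For graphs, it is the talented monoid (see \cite{CGH}). The monoid $M(\sigma)$ is its monoid of coinvariants, so Theorem \ref{main} suggests the following.

\begin{question}
Let $G$ be any countable dimension group with an action of $\Zset.$ Is the monoid of coinvariants of $G^+$ realized by a regular ring?
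\end{question}

The proof of Theorem \ref{stabilization} uses that each node has at most one parent. Because of this, a solution which leaves $Z$ depends on a single vector of $K^m,$ and the dependence (\ref{dependence}) appears after a bounded number of steps. Our argument gives no such bound when several maps are present.

\begin{question}
Does Theorem \ref{main} hold for finitely many commuting local homeomorphisms? Does it hold for partial actions of free groups?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ara_survey} P. Ara, \emph{The realization problem for von Neumann regular rings}, Ring Theory 2007, World Scientific, 2009; arXiv:0802.1872.

\bibitem{Ara_intro} P. Ara, \emph{An introduction to separated graphs and their type semigroups}, arXiv:2604.18304.

\bibitem{ABCPV} P. Ara, J. Bosa, L. Cantier, E. Pardo, E. Vilalta, \emph{Super adaptable graphs and the realization problem}, arXiv:2609.21420.

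\bibitem{ABP} P. Ara, J. Bosa, E. Pardo, \emph{The realization problem for finitely generated refinement monoids}, Selecta Math. {\bf 26} (2020); arXiv:1907.03648.

\bibitem{Ara_Brustenga} P. Ara, M. Brustenga, \emph{The regular algebra of a quiver}, J. Algebra {\bf 309} (2007), 207--235.

\bibitem{AG_tame} P. Ara, K. R. Goodearl, \emph{Tame and wild refinement monoids}, Semigroup Forum {\bf 91} (2015), 1--27.

\bibitem{AG_Atiyah} P. Ara, K. R. Goodearl, \emph{The realization problem for some wild monoids and the Atiyah problem}, Trans. Amer. Math. Soc. {\bf 369} (2017), 5665--5710.

\bibitem{Boyle_Handelman} M. Boyle, D. Handelman, \emph{Orbit equivalence, flow equivalence and ordered cohomology}, Israel J. Math. {\bf 95} (1996), 169--210.

\bibitem{Cohn} P. M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{CGH} L. G. Cordeiro, D. Gon\c calves, R. Hazrat, \emph{The talented monoid of a directed graph with applications to graph algebras}, arXiv:2003.09911.

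\bibitem{Dicks_Schick} W. Dicks, T. Schick, \emph{The spectral measure of certain elements of the complex group ring of a wreath product}, Geom. Dedicata {\bf 93} (2002), 121--137.

\bibitem{Steinberg} B. Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. {\bf 223} (2010), 689--727.

\bibitem{Vas} L. Va\v s, \emph{Simplicial and dimension groups with group action and their realization}, arXiv:1805.07636.

\bibitem{Wonham} W. M. Wonham, \emph{Linear multivariable control: a geometric approach}, third edition, Springer, 1985.

\end{thebibliography}

\end{document}
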